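\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\hca}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\unm}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\newcommand{\trc}{\operatorname{tr}_{\CC}}
\newcommand{\detc}{\operatorname{det}_{\CC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teointro}{Theorem}
\renewcommand{\theteointro}{\Alph{teointro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

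\title[The homogeneous pluriclosed flow]{An elementary proof of convergence for the homogeneous pluriclosed flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arroyo and Lafuente proved that rescaled left-invariant solutions of the pluriclosed flow on $2$-step nilpotent Lie groups converge to non-flat solitons. We derive this theorem from one maximization and one differential inequality, with no bracket flow, moment map or {\L}ojasiewicz inequality. The argument also shows that the limit lives on the original group, and it gives a rate of convergence. We treat almost-abelian Lie groups by equally direct means.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Outside the K\"ahler setting, the Ricci flow need not keep a metric Hermitian. Streets and Tian \cite{ST10} proposed a substitute for metrics which are \emph{pluriclosed} (or \emph{SKT}), meaning that $\omega=g(J\cdot,\cdot)$ satisfies $\partial\bar\partial\omega=0$. Their \emph{pluriclosed flow} is the equation
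\begin{equation}\label{eqn_flow}
  \frac{\partial}{\partial t}\omega=-\big(\rho^B(\omega)\big)^{1,1},\qquad \omega(0)=\omega_0,
\end{equation}
where $\rho^B$ is the Ricci form of the Bismut connection.

For left-invariant structures on a Lie group, \eqref{eqn_flow} is an ODE. On $2$-step nilpotent groups (which are non-abelian by convention) its solutions exist for all positive times \cite{EFV15,PV17}. Their asymptotic behavior is the subject of the first main theorem of Arroyo and Lafuente \cite{AL17}: the metrics $(1+t)^{-1}g(t)$ converge in the Cheeger-Gromov sense to a non-flat, left-invariant pluriclosed soliton on some nilpotent group. Our main purpose is to give a short proof of that theorem, in the following stronger form.

\begin{teointro}\label{thm_nil}
Let $\N$ be a simply-connected, $2$-step nilpotent Lie group with a left-invariant pluriclosed structure $(J,g_0)$. The left-invariant solution $g(t)$ of \eqref{eqn_flow} starting at $g_0$ exists for all $t\geq0$. There are a non-flat, left-invariant, expanding algebraic pluriclosed soliton $\bar g$ on $(\N,J)$, and holomorphic Lie group automorphisms $\varphi_t$ of $\N$, such that
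\[
  \varphi_t^*\big((1+t)^{-1}g(t)\big)=\bar g+O(t^{-1/4}),\qquad t\to\infty,
\]
as inner products on the Lie algebra. In particular, $(\N,J,(1+t)^{-1}g(t))$ converges to $(\N,J,\bar g)$ in the Cheeger-Gromov sense.
\end{teointro}

Here a pluriclosed metric $\bar g$ is a \emph{soliton} if the flow starting at it has the form $s(t)\,\psi_t^*\bar g$, with $s(t)>0$ and $\psi_t$ biholomorphisms. It is \emph{expanding} if $s'>0$, and \emph{algebraic} if the $\psi_t$ are also group automorphisms. Cheeger-Gromov convergence asks for smooth convergence on compact sets after pulling back by identity-preserving holomorphic embeddings of open sets that exhaust the limit. Our maps will be global biholomorphisms, and no subsequences will be needed. In \cite{AL17} the limit group is allowed to be non-isomorphic to $\N$; by Theorem \ref{thm_nil} one can always take $(\N,J)$ itself. The $2$-step hypothesis is no restriction among non-abelian nilpotent groups, by \cite{AN22}.

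The other two theorems of \cite{AL17} concern \emph{almost-abelian} groups, those whose Lie algebra has an abelian ideal of codimension one. A left-invariant Hermitian structure on such a group is encoded by a triple $(a,v,A)$, consisting of a real number, a vector and a complex-linear map; see \eqref{eqn_triple}. We include short proofs of both results.

\begin{teointro}\label{thm_skt}
The Hermitian structure with triple $(a,v,A)$ is pluriclosed precisely when $A$ is normal and the real parts of its eigenvalues belong to $\{0,-a/2\}$.
\end{teointro}

\begin{teointro}\label{thm_aa}
Let $\G$ be a simply-connected, almost-abelian Lie group, with a left-invariant pluriclosed structure $(J,g_0)$ whose triple is $(a,v,A)$. The left-invariant solution $g(t)$ of \eqref{eqn_flow} starting at $g_0$ exists for all $t\geq0$. For suitable $s(t)>0$, $(\G,J,s(t)^{-1}g(t))$ converges in the Cheeger-Gromov sense to the Hermitian Lie group with triple $(a,0,A)$. This limit is an algebraic pluriclosed soliton. It is expanding if $a\neq0$, and flat K\"ahler if $a=0$.
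\end{teointro}

We claim no novelty for the proof of Theorem \ref{thm_skt}; compare \cite[\S3]{GZ22} and \cite{MM26}. Theorem \ref{thm_aa} departs from the December 2017 version of \cite{AL17}, which asserts that certain non-unimodular groups carry solutions with finite extinction time. That assertion is false, as already follows from the long-time existence theorem of \cite{FLS24}. It stems from a sign, which we locate in Remark \ref{rem_sign}.

Let us compare our proof of Theorem \ref{thm_nil} with the earlier ones. In \cite{AL17} the equation is converted into Lauret's bracket flow, whose normalization is identified with the gradient flow of the squared norm of a moment map. {\L}ojasiewicz's theorem then produces a limit bracket, and a theorem of Lauret turns convergence of brackets into convergence of manifolds. Recently Fusi, Lafuente and Stanfield \cite{FLS26} obtained subconvergence to solitons on all simply-connected groups with positive semi-definite Killing form. They work with the generalized Ricci flow, and again use a moment map and the {\L}ojasiewicz inequality.

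We keep the bracket fixed. The flow is then a matrix equation $Q'=BB^*(Q^{-1})$, where $B$ is a linear map from the center to the Hermitian matrices. A maximum point of $\log\det B(z)-|z|^2/4$ provides an exact solution $\sqrt t\,H$, and the inequality $\lambda+\lambda^{-1}\geq2$ shows that $Q(t)$ stays within $O(t^{1/4})$ of it. The pluriclosed condition enters through an identity found in \cite{Enr13}, which Pujia and Vezzoni \cite{PV17} used to determine the sign of $(\rho^B)^{1,1}$. Our comparison is a variant of the classical contraction estimate for monotone operators \cite{Bre73}. It is carried out on a potential for the metric, in the spirit of the reduction of \eqref{eqn_flow} to a flow of $1$-forms \cite{Str16}. A related logarithmic functional appears in \cite{LM25} for compact semisimple groups.

Section \ref{sec_prelim} writes the flow as an ODE. Section \ref{sec_nil} contains the proof of Theorem \ref{thm_nil}, including the algebraic facts it relies on. Section \ref{sec_aa}, which is independent of Section \ref{sec_nil}, deals with Theorems \ref{thm_skt} and \ref{thm_aa}.

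\section{Preliminaries}\label{sec_prelim}

\subsection{SKT metrics on Lie groups}

We identify left-invariant tensors with tensors on the Lie algebra $\ggo$. Let $(J,g)$ be a Hermitian structure. Integrability of $J$ reads
\begin{equation}\label{eqn_int}
  [JX,JY]=[X,Y]+J[JX,Y]+J[X,JY].
\end{equation}
The Bismut connection \cite{Bis89} preserves $g$ and $J$. In terms of the Levi-Civita connection $\nabla$ it is given by $g(\nabla^B_XY,Z)=g(\nabla_XY,Z)+\unm c(X,Y,Z)$, where $c=d\omega(J\cdot,J\cdot,J\cdot)$, that is,
\begin{equation}\label{eqn_c}
  c(X,Y,Z)=-g([JX,JY],Z)-g([JY,JZ],X)-g([JZ,JX],Y).
\end{equation}
The metric is SKT if and only if $dc=0$. As for any left-invariant $3$-form,
\begin{equation}\label{eqn_dc}
\begin{aligned}
  dc(W,X,Y,Z)={}&-c([W,X],Y,Z)+c([W,Y],X,Z)-c([W,Z],X,Y)\\
  &-c([X,Y],W,Z)+c([X,Z],W,Y)-c([Y,Z],W,X).
\end{aligned}
\end{equation}

\subsection{The pluriclosed flow of left-invariant metrics}

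Let $\{e_k,Je_k\}$ be a $g$-orthonormal basis. As in \cite{AL17}, the Bismut-Ricci form is
\[
  \rho^B(X,Y)=-\sum_k g\big(([\nabla^B_X,\nabla^B_Y]-\nabla^B_{[X,Y]})e_k,Je_k\big).
\]
A formula of the following kind goes back to \cite{Vez13}. We derive it because the signs matter.

\begin{lemma}\label{lem_rho}
We have $\rho^B(X,Y)=-\theta([X,Y])$, where
\[
  \theta(Z)=g(\xi,Z)+\unm\tr(J\ad Z)+\unm\tr\ad(JZ),\qquad \xi=\sum_k[e_k,Je_k].
\]
\end{lemma}

\begin{proof}
On endomorphisms $M$ commuting with $J$, the functional $\sum_k g(Me_k,Je_k)=-\unm\tr(JM)$ vanishes on commutators. Hence $\rho^B(X,Y)=\sum_k g(\nabla^B_{[X,Y]}e_k,Je_k)$. Koszul's formula and \eqref{eqn_c} give
\begin{align*}
  2g(\nabla^B_Ze_k,Je_k)={}&-2g([e_k,Je_k],Z)+g([Z,e_k],Je_k)-g([Z,Je_k],e_k)\\
  &-g([JZ,e_k],e_k)-g([JZ,Je_k],Je_k),
\end{align*}
and the sum over $k$ is $-2\theta(Z)$.
\end{proof}

Since $g(X,Y)=\omega(X,JY)$, equation \eqref{eqn_flow} becomes
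\begin{equation}\label{eqn_ode}
  g'(X,Y)=\unm\,\theta\big([X,JY]+[Y,JX]\big).
\end{equation}
This is a smooth ODE on the cone of Hermitian inner products, so its solutions are determined by their initial values.

\section{Nilmanifolds}\label{sec_nil}

Throughout this section $\ngo$ is a $2$-step nilpotent Lie algebra with center $\zg$, and $(J,g_0=\ip)$ is an SKT structure on it.

\subsection{SKT nilmanifolds}

The three statements below are known; see \cite[Prop.~3.1]{EFV12}, \cite[\S3.1]{AL17} and \cite[\S2]{Enr13}, respectively.

\begin{lemma}\label{lem_skt}
The center $\zg$ is $J$-invariant. Every Hermitian inner product that agrees with $g_0$ on $\zg$ is SKT. For all $X,Y\in\ngo$,
\begin{equation}\label{eqn_squares}
  2\la[X,JX],[Y,JY]\ra=|[X,Y]|^2+|[X,JY]|^2+|[JX,Y]|^2+|[JX,JY]|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $Z\in\zg$ and $Y\in\ngo$, \eqref{eqn_int} gives $[JZ,JY]=J[JZ,Y]$. Thus $[J\zg,J\zg]=0$, and both $U:=[JZ,Y]$ and $JU$ are brackets, hence central. By \eqref{eqn_dc} and \eqref{eqn_c},
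\begin{align*}
  0=dc(Z,JZ,Y,JY)&=-c(U,Z,JY)+c(JU,Z,Y)-c([Y,JY],Z,JZ)\\
  &=-|U|^2-|U|^2-0 .
\end{align*}
So $JZ\in\zg$. Consequently, for any Hermitian inner product $g$ and arbitrary $W,X,Y,Z\in\ngo$, \eqref{eqn_c} reduces to
\[
  c([W,X],Y,Z)=-g([W,X],[JY,JZ]).
\]
Inserting this in \eqref{eqn_dc}, we see that $dc$ involves only $g|_\zg$, and that the equation $dc(X,JX,Y,JY)=0$ is \eqref{eqn_squares}.
\end{proof}

Let $\vg=\zg^\perp\neq0$, a complex vector space by means of $J$. Let $\hca$ be the real vector space of its Hermitian endomorphisms, with inner product $\trc(PQ)$. Each positive definite $Q\in\hca$ defines an SKT metric
\[
  g_Q:=\la Q\,\cdot,\cdot\ra|_\vg\oplus\ip|_\zg,
\]
and $g_{\Id}=g_0$. Define a linear map $B:\zg\to\hca$ by
\[
  \la B(z)X,X\ra=\la[X,JX],z\ra,\qquad X\in\vg .
\]
This makes sense because the quadratic form on the right is $J$-invariant. Let $B^*:\hca\to\zg$ be the adjoint of $B$.

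\begin{lemma}\label{lem_matrix}
A family $g_{Q(t)}$ solves the pluriclosed flow if and only if
\begin{equation}\label{eqn_Q}
  Q'=BB^*(Q^{-1}).
\end{equation}
Moreover, $BB^*(Q^{-1})>0$ for every $Q>0$.
\end{lemma}

\begin{proof}
Let $\{u_k\}$ be a unitary basis of $(\vg,\ip)$ with $Qu_k=q_ku_k$. The vector $\xi$ of the metric $g_Q$ is $\sum_k q_k^{-1}[u_k,Ju_k]$. Hence $\la\xi,z\ra=\trc(Q^{-1}B(z))$ for $z\in\zg$, that is, $\xi=B^*(Q^{-1})$. The two traces in Lemma \ref{lem_rho} vanish on $\zg=J\zg$. So the right-hand side of \eqref{eqn_ode} is the symmetric form associated with $X\mapsto\la\xi,[X,JX]\ra$. It has $\zg$ in its kernel and is represented by $B(\xi)$ on $\vg$, which proves the first claim. If $0\neq X\in\vg$, then $X$ is not central, and \eqref{eqn_squares} gives
\[
  \la B(\xi)X,X\ra\geq\unm\sum_k q_k^{-1}\big(|[X,u_k]|^2+|[X,Ju_k]|^2\big)>0.\qedhere
\]
\end{proof}

\subsection{Long-time behavior of the flow}

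All the analysis needed for Theorem \ref{thm_nil} is contained in the next statement.

\begin{proposition}\label{prop_main}
There is a positive definite $H\in\hca$ with $BB^*(H^{-1})=\unm H$, such that the solution of \eqref{eqn_Q} with $Q(0)=\Id$ exists for all $t\geq0$ and satisfies
\[
  Q(t)=\sqrt t\,H+O(t^{1/4}),\qquad t\to\infty.
\]
\end{proposition}

\begin{proof}
The open cone $\{z\in\zg:B(z)>0\}$ contains $B^*(\Id)$, by Lemma \ref{lem_matrix}. On this cone the function
\[
  f(z)=\log\detc B(z)-\tfrac14|z|^2
\]
tends to $-\infty$ both at the boundary and at infinity, so it attains a maximum at some point $y$. Put $H=B(y)>0$. The equation $\nabla f(y)=0$ says that
\begin{equation}\label{eqn_crit}
  B^*(H^{-1})=\unm y,
\end{equation}
and applying $B$ gives $BB^*(H^{-1})=\unm H$.

By Lemma \ref{lem_matrix} we have $Q'>0$, so $Q\geq\Id$. Therefore $Q^{-1}$ and $Q'$ are bounded, and $Q$ exists for all $t\geq0$. To compare it with $K(t):=\sqrt t\,H$, set
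\[
  x(t)=\int_0^tB^*\big(Q(r)^{-1}\big)\,dr-\sqrt t\,y\ \in\zg .
\]
By \eqref{eqn_Q} and \eqref{eqn_crit}, for $t>0$ we have
\[
  B(x)=Q-K-\Id,\qquad x'=B^*(Q^{-1}-K^{-1}).
\]
It follows that
\[
  \unm\big(|x|^2\big)'=\trc\big((Q^{-1}-K^{-1})(Q-K)\big)-\trc Q^{-1}+\trc K^{-1}.
\]
The first term equals $\sum_i(2-\lambda_i-\lambda_i^{-1})\leq0$, where the $\lambda_i>0$ are the eigenvalues of $K^{-1/2}QK^{-1/2}$. The second term is negative, and the third is $t^{-1/2}\trc H^{-1}$. Since $x$ is continuous and $x(0)=0$, integration yields
\[
  |x(t)|^2\leq4\sqrt t\,\trc H^{-1}.
\]
Thus $Q-K=\Id+B(x)=O(t^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nil}]
By Lemma \ref{lem_matrix} and Proposition \ref{prop_main}, the solution is $g(t)=g_{Q(t)}$, $t\geq0$. Let $\bar g=g_H$, which is SKT by Lemma \ref{lem_skt}. Multiplication by $(1+t)^{1/4}$ on $\vg$ and by $(1+t)^{1/2}$ on $\zg$ is an automorphism of $\ngo$ commuting with $J$. It integrates to a holomorphic automorphism $\varphi_t$ of $\N$, and
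\begin{equation}\label{eqn_dil}
  \varphi_t^*\big((1+t)^{-1}g_Q\big)=g_{Q/\sqrt{1+t}}\qquad\text{for all }Q>0 .
\end{equation}
Since $Q(t)/\sqrt{1+t}=H+O(t^{-1/4})$, the asserted estimate follows. Left-invariant metrics have constant coefficients in a left-invariant frame, so the convergence is smooth on compact subsets of $\N$.

Next, $\sqrt{1+t}\,H$ solves \eqref{eqn_Q}, because $BB^*(H^{-1})=\unm H$. By \eqref{eqn_dil}, the flow starting at $\bar g$ is therefore $(1+t)(\varphi_t^{-1})^*\bar g$, and $\bar g$ is an expanding algebraic soliton. Its Bismut-Ricci form is non-zero since $H\neq0$. Its Riemannian curvature is non-zero too, as every left-invariant metric on a non-abelian nilpotent group has Ricci curvatures of both signs \cite[Thm.~2.4]{Mil76}.
\end{proof}

\begin{remark}
The metric $\bar g$ also satisfies the infinitesimal definition of algebraic soliton used in \cite{AL17}. Indeed, the endomorphism $P$ given by $\bar\omega(P\cdot,\cdot)=\unm(\rho^B)^{1,1}$ equals $-\tfrac14\Id$ on $\vg$ and $0$ on $\zg$. Hence $P=-\unm\Id+\tfrac14D$, where $D=\Id_\vg\oplus2\Id_\zg$ is a symmetric derivation commuting with $J$.
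\end{remark}

\section{Almost-abelian solvmanifolds}\label{sec_aa}

Now let $\ggo$ have an abelian ideal $\ngo$ of codimension one, and let $(J,g_0=\ip)$ be a Hermitian structure on $\ggo$. Put $\ngo_1=\ngo\cap J\ngo$, and choose a unit vector $e_1\in\ngo$ orthogonal to $\ngo_1$. Then $\ggo=\RR e_1\oplus\ngo_1\oplus\RR Je_1$ orthogonally. For $X\in\ngo_1$, \eqref{eqn_int} gives $[Je_1,JX]=J[Je_1,X]$, and in particular $[Je_1,X]\in\ngo_1$. So the bracket is determined by
\begin{equation}\label{eqn_triple}
  [Je_1,e_1]=ae_1+v,\qquad [Je_1,X]=AX\quad(X\in\ngo_1),
\end{equation}
where $a\in\RR$, $v\in\ngo_1$, and $A$ is an endomorphism of $\ngo_1$ commuting with $J$. Conversely, every such triple $(a,v,A)$ defines a Lie bracket satisfying \eqref{eqn_int}. We write $A=S+C$, with $S$ symmetric and $C$ skew-symmetric. Both commute with $J$.

\subsection{SKT almost-abelian solvmanifolds}

\begin{proof}[Proof of Theorem \ref{thm_skt}]
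Since $\ngo_1$ is a $J$-invariant abelian ideal, $c$ and $dc$ vanish whenever three of their arguments lie in $\ngo_1$. For $Y,Z\in\ngo_1$, \eqref{eqn_c} gives $c(e_1,Y,Z)=-2\la SJY,Z\ra$. The remaining components of $dc$ are thus
\begin{align*}
  dc(Je_1,e_1,Y,Z)&=-a\,c(e_1,Y,Z)-c(e_1,AY,Z)-c(e_1,Y,AZ)\\
  &=2\big\la(aS+2S^2+[S,C])JY,Z\big\ra .
\end{align*}
In an orthonormal eigenbasis of $S$, the matrix $aS+2S^2$ is diagonal, whereas $[S,C]$ has zero diagonal. Hence $dc=0$ if and only if
\begin{equation}\label{eqn_S}
  [S,C]=0,\qquad aS=-2S^2 .
\end{equation}
The first equation says that $A$ is normal, in which case the real parts of its eigenvalues are the eigenvalues of $S$. The second says that these lie in $\{0,-a/2\}$.
\end{proof}

\subsection{The Bismut-Ricci form}

Assume from now on that $g_0$ is SKT. By \eqref{eqn_S}, the constant
\[
  \kappa:=a^2-\unm a\tr A=a^2+\tr S^2
\]
is non-negative, and it vanishes exactly when $a=0$.

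The Hermitian inner products $g$ that agree with $g_0$ on $\ngo_1$ are parameterized by pairs $(s,u)\in\RR_{>0}\times\ngo_1$: the vector $E=e_1+u$ is $g$-orthogonal to $\ngo_1$, and $s=g(E,E)$. We have
\[
  [JE,E]=aE+w,\qquad [JE,X]=AX\quad(X\in\ngo_1),\qquad w:=v+(A-a\Id)u .
\]
For such a metric $\xi=-(aE+w)/s$. Also $\tr(J\ad E)=-a$ and $\tr\ad(JE)=a+\tr A$, while both traces in Lemma \ref{lem_rho} vanish on $\ngo_1$. Therefore
\begin{equation}\label{eqn_theta}
  \theta(E)=-a+\unm\tr A,\qquad \theta(X)=-\la w,X\ra/s\quad(X\in\ngo_1).
\end{equation}

\begin{remark}\label{rem_sign}
For $g=g_0$ we obtain $\rho^B(e_1,Je_1)=-(a^2-\unm a\tr A+|v|^2)$. In \cite[\S4.2]{AL17} the term $\unm a\tr A$ has the opposite sign. This allows the analogue of $\kappa$ to be negative, and accounts for the shrinking solitons and finite extinction times reported there. Our sign agrees with the flow equations in \cite{FP21} and with the Bismut-Ricci flat condition in \cite{MM26}.
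\end{remark}

\subsection{The pluriclosed flow on almost-abelian solvmanifolds}

\begin{proposition}\label{prop_aa}
The solution starting at $g_0$ is constant on $\ngo_1$, and its parameters satisfy
\begin{equation}\label{eqn_su}
  s'=\kappa+\frac{|w|^2}{s},\qquad u'=-\frac{A^tw}{2s},\qquad s(0)=1,\quad u(0)=0 .
\end{equation}
It exists for all $t\geq0$, and $|w|^2/s\leq|v|\,t^{-1/2}$ for $t>0$.
\end{proposition}

\begin{proof}
For a metric with parameters $(s,u)$ and $X,Y\in\ngo_1$, equations \eqref{eqn_ode} and \eqref{eqn_theta} give
\[
  g'(X,Y)=0,\qquad g'(E,X)=\frac{\la A^tw,X\ra}{2s},\qquad g'(E,E)=\kappa+\frac{|w|^2}{s}.
\]
The first equation shows that the flow preserves this family of metrics. Differentiating $g(E,X)=0$ and $g(E,E)=s$ then yields \eqref{eqn_su}. In particular $s$ is non-decreasing. By \eqref{eqn_S},
\[
  \big(|w|^2\big)'=-\frac{|A^tw|^2-a\la Sw,w\ra}{s}=-\frac{|A^tw|^2+2|Sw|^2}{s}\leq0 .
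\]
So $s\geq1$ and $|w|\leq|v|$. Hence $s'$ and $u'$ are bounded, and the solution exists for all $t\geq0$. Since $|w|^2/s$ is non-increasing, integrating $s'\geq|w|^2/s$ gives $s\geq t|w|^2/s$. Thus $|w|/s\leq t^{-1/2}$, and the estimate follows from $|w|\leq|v|$.
\end{proof}

Keep $a$, $A$ and the Hermitian vector space $(\ggo,J,\ip)$ fixed. For $p\in\ngo_1$, let $(\G_p,\hat g_p)$ be the simply-connected Hermitian Lie group with triple $(a,p,A)$. These groups need not be isomorphic to one another, but they are explicitly biholomorphic.

\begin{lemma}\label{lem_bihol}
There are identity-preserving biholomorphisms $F_p:\G_0\to\G_p$ such that $F_p^*\hat g_p\to\hat g_0$ smoothly on compact sets as $p\to0$.
\end{lemma}

\begin{proof}
Identify $\ngo\times\RR$ with $\G_p$ by $(Y,q)\mapsto\exp(Y)\exp(qJe_1)$. The left Maurer-Cartan form is
\[
  \Theta_p=e^{-qM_p}\,dY+Je_1\,dq,\qquad M_p=\ad(Je_1)|_\ngo .
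\]
Put $b(q)=\int_0^qe^{r(a\Id-A)}p\,dr$. Let $L_p(q)$ be the complex-linear map of $\ggo$ which is the identity on $\ngo_1$ and sends $e_1$ to $e_1-b(q)$. Since $b'=p+(a\Id-A)b$, the curve $\gamma(q)=e^{-aq}(e_1-b(q))$ solves $\gamma'=-M_p\gamma$, $\gamma(0)=e_1$. Hence $e^{-qM_p}=L_p(q)e^{-qM_0}$. The diffeomorphism
\[
  F_p(Y,q)=\Big(Y-J\int_0^qe^{rA}b(r)\,dr,\ q\Big)
\]
fixes $(0,0)$ and satisfies
\[
  F_p^*\Theta_p=e^{-qM_p}\,dY+J(e_1-b(q))\,dq=L_p(q)\,\Theta_0 .
\]
It is holomorphic because $L_p(q)$ commutes with $J$. Finally, $L_p(q)$ is smooth in $(p,q)$ and $L_0(q)=\Id$, which gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_aa}]
By Proposition \ref{prop_aa} the solution exists for all $t\geq0$, and $p(t):=w/\sqrt s\to0$. Consider the complex-linear map sending $e_1$ to $E$ and $X\in\ngo_1$ to $\sqrt s\,X$. It is an isomorphism from the Lie algebra with triple $(a,p(t),A)$ onto $\ggo$, and it integrates to a holomorphic isometry
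\[
  h_t:(\G_{p(t)},\hat g_{p(t)})\longrightarrow(\G,s(t)^{-1}g(t)).
\]
By Lemma \ref{lem_bihol}, the pull-backs of $s(t)^{-1}g(t)$ by $h_t\circ F_{p(t)}$ converge to $\hat g_0$ smoothly on compact sets.

The limit $\hat g_0$ is SKT by Theorem \ref{thm_skt}. For the flow starting at it, \eqref{eqn_su} gives $u=w=0$ and $s=1+\kappa t$. The corresponding maps $h_t$ are then automorphisms of $\G_0$, and the solution is $(1+\kappa t)(h_t^{-1})^*\hat g_0$. So $\hat g_0$ is an algebraic soliton, expanding when $a\neq0$. If $a=0$, then $S=0$ by \eqref{eqn_S}, so $e^{-qA}$ is unitary. The formula for $\Theta_0$ then shows that $(Y,q)\mapsto Y+qJe_1$ is a holomorphic isometry onto the flat space $(\ggo,J,\ip)$.
\end{proof}

\begin{remark}
In \cite{AL17} the metrics are scaled so that the bracket has norm one. If $(a,A)\neq(0,0)$, the norm of the bracket with respect to $s(t)^{-1}g(t)$ tends to a positive constant, so the two normalizations have homothetic limits. If $(a,A)=(0,0)$, the group is abelian or is covered by Theorem \ref{thm_nil}.
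\end{remark}

\end{document}
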